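\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Non-uniqueness for uniformly parabolic Bellman systems with gradient coupling,
and stochastic differential games under volatility uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hskip4mm This work is concerned with the Cauchy problem for
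systems of uniformly parabolic Bellman equations in which an equation may depend on the
gradients of the other unknowns. Uniqueness is known when the equations are semilinear,
and when they are coupled only through the values of the unknowns. We prove that it fails
in general. We construct a system of two equations in two space variables, with smooth
data and a linear coupling with constant coefficients, which has two $C^\infty$ solutions
with the same initial value. If Lipschitz data are allowed, three control values suffice,
whereas two control values or one space variable always imply uniqueness. We deduce that
Markovian systems of $G$-BSDEs with Lipschitz generators can have several solutions, and
that volatility uncertainty can create several smooth feedback Nash equilibria on
arbitrarily short horizons.

\section{Introduction}

In this paper we investigate systems of Bellman equations
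\begin{equation}\label{sys}
\partial_tu^i=\sup_{\alpha\in U}\big\{a^i(\alpha):D^2u^i+f^i(t,x,u,Du,\alpha)\big\},
\qquad 1\le i\le N,
\end{equation}
where the matrices $a^i(\alpha)$ are positive definite and do not depend on $(t,x)$, and
the functions $f^i$ are Lipschitz in $(u,Du)$. The principal part is diagonal, but $f^i$
may depend on the gradients of all the components of $u=(u^1,\dots,u^N)$. Such systems
describe the feedback equilibria of games in which every player protects himself against
his own worst volatility. They are also the equations associated with systems of backward
stochastic differential equations (BSDEs) driven by a $G$-Brownian motion. Our question
is whether a classical solution of (\ref{sys}) is determined by its initial value.

The answer is positive in two classical situations. The first is the semilinear one,
where $a^i$ does not depend on $\alpha$. It occurs in the games studied by Friedman
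\cite{F} and by Bensoussan and Frehse \cite{BF}, and its probabilistic counterpart is the
theorem of Pardoux and Peng \cite{PP}; for unbounded coefficients see Addona, Angiuli,
Lorenzi and Tessitore \cite{AALT}. Here a gradient estimate for the linear equation
controls the coupling. The second is that of weak coupling, where $f^i$ depends on $Du$
only through $Du^i$ and the maximum principle applies. Fully nonlinear systems of this
kind have been studied by Ishii and Koike \cite{IK}, Busca and Sirakov \cite{BS}, Quaas
and Sirakov \cite{QS}, and Camilli and Marchi \cite{CM}, among others.

The same division appears in Peng's theory of $G$-expectation \cite{P}. Hu, Ji, Peng and
Song \cite{HJPS} solved scalar $G$-BSDEs. Liu \cite{L} extended their theorem, and the
link with (\ref{sys}), to systems whose $i$-th generator depends on $Z$ only through
$Z^i$. The obstacle to removing this restriction is that the known estimate for the
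difference of two $Z$-components is only of H\"older type, with exponent $1/2$, so that
Picard's iteration does not contract. To the best of our knowledge, uniqueness for fully
nonlinear systems with a general Lipschitz gradient coupling has remained open, even for
smooth data and smooth solutions.

The difference of two solutions of (\ref{sys}) satisfies a linear system in
non-divergence form whose leading coefficients are merely measurable. For a scalar
equation with such coefficients, Nadirashvili \cite{N} and Safonov \cite{S} showed that
limits of solutions of regularized problems need not be unique. Smooth solutions,
however, are unique by the maximum principle. The work closest to ours is the recent
paper of Le, Sun and Tran \cite{LST}, who proved that uniformly elliptic equations in
three dimensions admit no $W^{1,1}$ estimate depending only on the ellipticity. Their
result removes a natural tool for proving uniqueness, but does not decide the question.
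The large gradients are concentrated on a small set and change sign, and nothing forces
the other equations to react to them.

We show that the answer is negative. Let us describe the result. For every sufficiently
large $\Lambda$ and every $T>0$ there are $C^\infty$ functions $f,g$ such that, with
$U=[\Lambda^{-1},\Lambda]^2$, the system
\begin{equation}\label{main}
\begin{aligned}
\partial_tu&=\max_{\alpha\in U}\{\alpha_1\partial_{11}u+\alpha_2\partial_{22}u
 +f(t,x,\alpha)\}+v,\\
\partial_tv&=\max_{\alpha\in U}\{\alpha_1\partial_{11}v+\alpha_2\partial_{22}v
 +g(t,x,\alpha)\}+\partial_1u
\end{aligned}
\end{equation}
has two different solutions of class $C^\infty$ on $[0,T]\times\T^2$ which vanish at
$t=0$. With Lipschitz $f$ and $g$, the square $U$ can be replaced by a set of three
points. The example is minimal in several respects. Uniqueness holds for one equation,
for one space variable, for two control values, for $\Lambda$ close to $1$, and in the
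absence of the term $\partial_1u$.

The main step is the construction of a nonzero smooth solution, with zero initial value,
of a linear system with bounded and uniformly positive leading coefficients. Its first
component carries self-similar oscillations with a very large gradient. These are a
parabolic, two-dimensional version of those in \cite{LST}. From that paper we take the
scheme of iterating compactly supported perturbations which keep the Hessian indefinite,
a scheme related to the laminates of Conti, Faraco and Maggi \cite{CFM}. We then choose
the coefficient of the second equation so that its invariant density is correlated with
the large gradient. By a corrector argument from periodic homogenization \cite{BLP}, the
second equation sees a large averaged source, which we tune so that both components grow
like $e^{-1/t}$. The use of ever finer structures on time intervals accumulating at one
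point is familiar from counterexamples to backward uniqueness, such as that of Miller
\cite{M}.

Our work is arranged in the following way. Section 2 fixes the setting and collects the
cases in which uniqueness holds. In Section 3 we construct the solution of the linear
system. Section 4 contains the results for Bellman systems, for $G$-BSDEs and for games.
The proofs of the auxiliary statements are gathered in the Appendix.

\section{Preliminaries. Systems with at most one solution}

We write $\T^d=(\R/2\Z)^d$, we denote by $\mathbb S^d$ the space of symmetric matrices,
and we put $a:H=\mathrm{tr}(aH)$ and $|a|=(a:a)^{1/2}$. A classical solution of
(\ref{sys}) is a solution in $C^{1,2}([0,T]\times\T^d;\R^N)$.

\medskip
\noindent{\bf Assumptions.} For $1\le i\le N$:

\noindent$\bullet$ Ai) $\cA^i=\{a^i(\alpha):\alpha\in U\}$ is a compact set of positive
definite matrices.

\noindent$\bullet$ Aii) On bounded sets of $(y,z)$, the function $f^i(t,x,y,z,\alpha)$ is
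bounded and Lipschitz in $(y,z)$, uniformly in $(t,x,\alpha)$.

\medskip
The following proposition rests on classical arguments, namely the maximum principle and
an energy estimate of Cordes type \cite{C}. It serves to delimit our examples.

\begin{proposition}\label{unique}
Under {\rm Ai)} and {\rm Aii)}, the system (\ref{sys}) has at most one classical solution
with a given initial value in each of the following cases.

{\rm 1)} Every $f^i$ depends on $Du$ only through $Du^i$.

{\rm 2)} Every $\cA^i$ is contained either in a segment joining two positive definite
matrices, or in a ball $\{a:|a-cI|\le\kappa c\}$ with $c>0$ and $\kappa<1$.
\end{proposition}

The proof is given in Appendix 1. Case 1) contains $N=1$. Case 2) contains $d=1$, and
every system for which $U$ has at most two elements. It also contains (\ref{main}) when
$\Lambda^2<3+2\sqrt2$.

Besides the maximum principle and the Schauder theory for linear parabolic equations with
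smooth coefficients, we shall use the following three known facts.

\smallskip
\noindent{\bf(F1)} Let $(s,y)\in\R\times\R^2$ be the variable of the torus
$(\R/\Z)^3$, and let $g\in L^5$ have mean value $\bar g$. The equation
$\partial_sw-\Delta w=g-\bar g$ has a unique periodic solution $w=\mathcal Rg\in
W^{1,2}_5$ of mean zero, and
$$\|D^2w\|_{L^5}+\|w\|_\infty+\|Dw\|_\infty\le C\|g\|_{L^5}.$$
This is the parabolic $L^p$ estimate combined with the embedding theorem for $p=5>2+2$;
see \cite[Chapters II and IV]{LSU}.

\smallskip
\noindent{\bf(F2)} A stochastic differential equation with bounded Borel coefficients and
a symmetric, uniformly positive definite diffusion coefficient has a weak solution
\cite[Theorem 2.6.1]{K}.

\smallskip
\noindent{\bf(F3)} Let $B$ be a $G$-Brownian motion. It\^o's formula holds for smooth
functions of $(t,B_t)$ with bounded derivatives. If $\eta$ is a bounded Lipschitz
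$\mathbb S^d$-valued function of $(t,B_t)$, then
$\frac12\int_0^t\eta_s:d\langle B\rangle_s-\int_0^tG(\eta_s)ds$ is a non-increasing
$G$-martingale \cite{P}.

\section{The linear system with measurable coefficients}

\subsection{Oscillating profiles on the unit cell}

For a function $w$ of one time and two space variables we call
$$Jw=(\partial_tw,\partial_{11}w,\partial_{22}w)$$
the jet of $w$. We introduce the open cone
$$\cO=\big\{(\tau,h_1,h_2)\in\R^3:\ \min(-\tau,h_1,h_2)<0<\max(-\tau,h_1,h_2)\big\}$$
and its two elements
$$j_0=(-1,0,-1),\qquad j_*=(0,1,-1).$$
A function with jet in $\cO$ solves a parabolic equation, as the next lemma shows. It is
the analogue of the selection lemma of \cite{LST}.

\begin{lemma}\label{select}
There is a smooth map $\mathbf a:\cO\to(0,\infty)^2$, positively homogeneous of degree
$0$, such that $\tau=\mathbf a_1(j)h_1+\mathbf a_2(j)h_2$ for all
$j=(\tau,h_1,h_2)\in\cO$.
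\end{lemma}

Let $\cU=(0,1)^3$, with variable $(s,y_1,y_2)$. Functions in $C_c^\infty(\cU)$ are
identified with their $\Z^3$-periodic extensions when this is needed. The following
lemma provides perturbations whose gradient is large while the ellipticity stays fixed.

\begin{lemma}\label{profiles}
There are a compact set $\cK\subset\cO$ containing $j_0$, numbers $\rho\ge2$ and
$\gamma>0$, and functions $\Pi_k,\phi_k\in C_c^\infty(\cU)$, $k\ge0$, such that, with
constants independent of $k$:

{\rm i)} $j_0+J\Pi_k$ takes its values in $\{\lambda j:\lambda\ge1,\ j\in\cK\}$;

{\rm ii)} $\|\partial_1\Pi_k\|_\infty\le C\rho^{3k/2}$ and $\|J\phi_k\|_\infty\le C$;

{\rm iii)} $\int_\cU\partial_{11}\phi_k\,\partial_1\Pi_k=\gamma\rho^k$;

{\rm iv)} $\|\Pi_k\|_{C^m}+\|\phi_k\|_{C^m}\le C_m^{k+1}$ for every $m\ge0$.
\end{lemma}

Both lemmas are proved in Appendix 2. What matters about the exponent $3/2$ in ii) is
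that it is smaller than $2$.

The function $\partial_1\Pi_k$ has mean zero. With the help of $\phi_k$ we now define a
diffusion coefficient for which its effective mean is large. For small $\theta>0$ put
\begin{equation}\label{bdef}
b_{k,\theta}=\frac{1-\theta(\partial_s\phi_k+\partial_{22}\phi_k)}
{1+\theta\,\partial_{11}\phi_k}.
\end{equation}
This function equals $1$ near the boundary of $\cU$.

\begin{lemma}\label{corr}
There are $\theta_0>0$ and $C$ such that, for all $k\ge0$ and $0<\theta\le\theta_0$, the
function $b_{k,\theta}$ and the denominator in (\ref{bdef}) take their values in
$[\frac12,2]$, and there is a smooth $\Z^3$-periodic function $\chi=\chi_{k,\theta}$ with
\begin{equation}\label{cell}
\partial_s\chi-b_{k,\theta}\,\partial_{11}\chi-\partial_{22}\chi
=\partial_1\Pi_k-\theta\gamma\rho^k,\qquad
\|\chi\|_\infty+\|\partial_2\chi\|_\infty\le C\rho^{3k/2}.
\end{equation}
\end{lemma}

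The proof can be found in Appendix 3.

\subsection{A solution issued from zero}

Put $\omega(t)=e^{-1/t}$. We denote by $\cM$ the set of smooth functions on
$(0,T_0]\times\T^2$ each of whose derivatives, including the function itself, is
$O(t^{-m})$ for some $m$ depending on the derivative. This set is an algebra which is
stable under differentiation. If $\beta>0$, a function in $\omega^\beta\cM$, extended by
zero to $t\le0$, is of class $C^\infty$.

\begin{theorem}\label{linear}
There are $L\ge2$, $T_0>0$, coefficients $a_1,a_2,b\in\cM$ with values in $[L^{-1},L]$,
and functions $p,q\in\omega\cM$ such that, on $(0,T_0]\times\T^2$,
\begin{equation}\label{lin}
\partial_tp=a_1\partial_{11}p+a_2\partial_{22}p+q,\qquad
\partial_tq=b\,\partial_{11}q+\partial_{22}q+\partial_1p,
\end{equation}
and $p(t,x_1,\frac12)=\pi^{-2}e^{-1/t}$. In particular, $(p,q)$ is a nonzero solution of
class $C^\infty$ on $[0,T_0]\times\T^2$ which vanishes at $t=0$.
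\end{theorem}

\begin{proof}
We first define $p$ and $b$, then $q$, and at the end $a_1$ and $a_2$. Until Step 5 we
work on $(0,1]$, that is, with $T_0=1$. Constants do not depend on the index $n$ below.

\smallskip
\noindent\underline{Step 1}. \emph{The slowly varying part.} Let
$$\mu=\omega(t)\sin(\pi x_2),\qquad \bar p=\pi^{-2}\mu,\qquad
\bar q=(1+\pi^{-2}t^{-2})\mu .$$
A direct computation gives
\begin{equation}\label{slow}
(\partial_t\bar p-\bar q,\ \partial_{11}\bar p,\ \partial_{22}\bar p)=\mu j_0,\qquad
\partial_t\bar q-\partial_{22}\bar q=S(t)\mu,
\end{equation}
where $S(t)=\pi^{-2}\big((t^{-2}+\pi^2)^2-2t^{-3}\big)>0$. The source $S\mu$ will be
produced by the oscillations of $p$.

For $n\ge1$ let $E_n=[\frac1{n+1},\frac1n]$ and $S_n=S(1/n)$. Then $S_n$ is comparable
to $n^4$, and on $E_n$ we have
$$S/S_n=1+O(1/n),\qquad |S'|\le CnS_n,\qquad e^{-n-1}\le\omega\le e^{-n}.$$
Put $r=r_n=(n(n+1))^{-8}$. Let $k=k_n$ be the least integer $k\ge0$ such that
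$r\theta_0\gamma\rho^k\ge S_n$, and define $\theta=\theta_n\in(0,\theta_0]$ by
\begin{equation}\label{tune}
r\theta\gamma\rho^k=S_n .
\end{equation}
By minimality, $\rho^k\le Cn^4/r$. Consequently,
\begin{equation}\label{small}
k\le C\log(n+1),\qquad nr^2\rho^{3k/2}\le Cn^7r^{1/2}\le C/n .
\end{equation}

\noindent\underline{Step 2}. \emph{Definition of $p$ and $b$.} The number $1/r$ is an
even integer, and the endpoints of $E_n$ are multiples of $r^2$. Thus the set
$$\Sigma_n=E_n\times\T^1\times[0,1]$$
is tiled by translates of $[0,r^2]\times[0,r]^2$ by elements of $r^2\Z\times r\Z^2$. We
call them cells. A cell is \emph{active} if it lies in $\{nr\le x_2\le1-nr\}$.

On $\Sigma_n$ let $A=\mu S/S_n$. This function does not depend on $x_1$, and
\begin{equation}\label{Abounds}
|A|\le C\mu,\qquad |\partial_2A|+|\partial_{22}A|\le C\omega,\qquad
|\partial_tA|\le Cn^2\omega .
\end{equation}
Let $A^\sharp$ be equal, on each active cell, to the value of $A$ at the center of the
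cell, and to $0$ on the other cells. On an active cell we have
$|A^\sharp-A|\le C(r+n^2r^2)\omega\le Cr\omega$ and $\mu\ge2nr\omega$. On the other cells
$|A|\le Cnr\omega$. Therefore
\begin{equation}\label{freeze}
|A^\sharp-A|\le Cnr\omega\ \text{ on }\Sigma_n,\qquad
A^\sharp/\mu=1+O(1/n)\ \text{ on the active cells}.
\end{equation}
We define on $\Sigma_n$
$$p=\bar p+r^2A^\sharp\,\Pi_k(t/r^2,x/r),\qquad b=b_{k,\theta}(t/r^2,x/r),$$
and we extend $p$ as an odd function and $b$ as an even function of $x_2$, both of period
$2$.

Near the boundary of each cell, $p=\bar p$ and $b=1$. Hence $p$ and $b$ are smooth on
$(0,1]\times\T^2$. The plane $x_2=\frac12$ consists of boundaries of cells, so
$p=\pi^{-2}\omega$ there. By Lemma \ref{profiles} iv) and (\ref{small}), the $C^m$ norms
of $\Pi_k$ and $b_{k,\theta}$ are bounded by a power of $n+1$, for each $m$. It follows
that $b\in\cM$ and $p\in\omega\cM$.

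\smallskip
\noindent\underline{Step 3}. \emph{Definition of $q$.} Let
$\cL=\partial_t-b\,\partial_{11}-\partial_{22}$. For $l\ge2$ let $q_l$ be the solution of
$\cL q_l=\partial_1p$ on $[1/l,1]\times\T^2$ with $q_l(1/l,\cdot)=0$. By uniqueness,
$q_l$ is odd in $x_2$. The maximum principle gives, for some $m$ and all $l'>l$,
$$|q_l(t,x)|\le\int_0^t\|\partial_1p(t',\cdot)\|_\infty dt'\le Ct^{-m}\omega(t),\qquad
|q_{l'}-q_l|\le Cl^me^{-l}\ \text{ for }t\ge1/l .$$
By the Schauder estimates, $q_l$ converges to a smooth solution $q$ of
$\cL q=\partial_1p$ on $(0,1]\times\T^2$. It is odd in $x_2$ and satisfies
$|q|\le Ct^{-m}\omega$.

We claim that $q\in\omega\cM$. Fix an order of differentiation and a point $(t,x)$, and
rescale to unit size the backward parabolic cylinder at $(t,x)$ of radius $(t/2)^{m'}$.
Since $b\in\cM$, for $m'$ large enough the rescaled coefficient has derivatives, up to
the required order, which are bounded independently of $(t,x)$. On this cylinder, $q$ and
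these derivatives of $\partial_1p$ are bounded by $\omega(t)$ times a power of $1/t$. The
interior Schauder estimates then prove the claim.

\smallskip
\noindent\underline{Step 4}. \emph{We show that}
\begin{equation}\label{close}
|q-\bar q|\le C\mu/n\quad\text{on }\Sigma_n .
\end{equation}
On $\Sigma_n$ put $\tilde q=\bar q+r^3A\,\chi_{k,\theta}(t/r^2,x/r)$. In the next two
formulas, $\chi$, $\partial_2\chi$ and $\partial_1\Pi_k$ are evaluated at $(t/r^2,x/r)$.
By (\ref{slow}) and (\ref{tune}) we have $\cL\bar q=S_nA=r\theta\gamma\rho^kA$. Together
with (\ref{cell}) this gives
$$\cL\tilde q=rA\,\partial_1\Pi_k+r^3(\partial_tA-\partial_{22}A)\chi
-2r^2\partial_2A\,\partial_2\chi .$$
On the other hand, $\cL q=\partial_1p=rA^\sharp\partial_1\Pi_k$. From Lemma
\ref{profiles} ii), (\ref{cell}) and (\ref{small})--(\ref{freeze}) we obtain
\begin{equation}\label{resid}
|\cL(q-\tilde q)|\le C(nr^2+n^2r^3+r^2)\rho^{3k/2}\omega\le Ce^{-n}/n .
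\end{equation}
Let $\Phi=\frac12x_2(1-x_2)$. Then $\cL\Phi=1$, and $\Phi$ is comparable to
$\sin(\pi x_2)$ on $[0,1]$. In particular,
\begin{equation}\label{corrsmall}
|\tilde q-\bar q|\le Cr^3\rho^{3k/2}\mu\le C\frac{e^{-n}}n\,\Phi .
\end{equation}

Put
$$D_n=\sup\big\{|q-\bar q|(1/n,x)/\Phi(x_2):\ x_1\in\T^1,\ 0<x_2<1\big\}.$$
The function $q-\bar q$ belongs to $\omega\cM$ and vanishes for $x_2\in\{0,1\}$. Hence
$D_n$ is finite and tends to $0$. The function $q-\tilde q$ also vanishes for
$x_2\in\{0,1\}$. By (\ref{resid}) and (\ref{corrsmall}), the maximum principle on
$\Sigma_n$ allows us to compare it with $\pm(D_{n+1}+Ce^{-n}/n)\Phi$. Using
(\ref{corrsmall}) once more, we get
$$|q-\bar q|\le(D_{n+1}+Ce^{-n}/n)\Phi\quad\text{on }\Sigma_n .$$
In particular, $D_n\le D_{n+1}+Ce^{-n}/n$. Summation gives $D_n\le Ce^{-n}/n$, and
(\ref{close}) follows.

\smallskip
\noindent\underline{Step 5}. \emph{Definition of $a_1$ and $a_2$.} Consider
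$$\hat\jmath=\mu^{-1}(\partial_tp-q,\ \partial_{11}p,\ \partial_{22}p).$$
The three numerators belong to $\omega\cM$. They are odd and $2$-periodic in $x_2$, so
they vanish for $x_2\in\Z$. Near $x_2=0$ we can divide such a function $w$ by $x_2$ with
the formula $w/x_2=\int_0^1\partial_2w(t,x_1,\lambda x_2)d\lambda$, and similarly near
$x_2=1$. Thus $\hat\jmath$ extends to a function with components in $\cM$, which is even
in $x_2$.

By (\ref{slow}), on $\Sigma_n$ and for $0<x_2<1$,
$$\hat\jmath=j_0+\Big(\frac{\bar q-q}\mu,0,0\Big)
+\frac{A^\sharp}\mu\,(J\Pi_k)(t/r^2,x/r).$$
In view of (\ref{freeze}) and (\ref{close}), this means that
$$\hat\jmath=\frac{A^\sharp}\mu\big(j_0+J\Pi_k+O(1/n)\big)\ \text{ on active cells},\qquad
\hat\jmath=j_0+O(1/n)\ \text{ on the other cells}.$$
Choose a compact neighborhood $\cK'\subset\cO$ of $\cK$. If $\lambda\ge1$, $j\in\cK$ and
$|e|$ is small, then $\lambda j+e=\lambda(j+e/\lambda)\in\lambda\cK'$. By Lemma
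\ref{profiles} i), there is therefore $n_0$ such that, for $t\le T_0:=1/n_0$, the
function $\hat\jmath$ takes its values in the closed set
$$\{\lambda j:\ \lambda\ge\tfrac12,\ j\in\cK'\}.$$
On this set all derivatives of $\mathbf a$ are bounded, by homogeneity, and $\mathbf a$
takes its values in the compact set $\mathbf a(\cK')\subset(0,\infty)^2$. Consequently,
$(a_1,a_2):=\mathbf a(\hat\jmath)$ has components in $\cM$ with values in $[L^{-1},L]$,
for some $L\ge2$. Multiplying the identity of Lemma \ref{select} by $\mu$, we obtain the
first equation in (\ref{lin}). The second one holds by Step 3.
\end{proof}

\begin{remark}
The coefficients are smooth for $t>0$. Let us start (\ref{lin}) at a time $t_0>0$ and let
$t_0\to0$. The initial value tends to $0$ in every $C^m$, while the solution at time
$t_0+T_0/2$ does not tend to $0$. Hence, even for smooth coefficients, the supremum of a
solution of (\ref{lin}) cannot be bounded in terms of the ellipticity and of a $C^m$ norm
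of the initial value by a bound which is linear in that norm.
\end{remark}

\section{The nonlinear systems}

We keep the objects of Theorem \ref{linear}, and we extend $p$ and $q$ by zero to
$t\le0$. The statements below hold for every horizon $T>0$, and we write the proofs for
$T\le T_0$. For $T>T_0$, one extends the time-dependent data constructed in the proofs
by zero to $t\le0$, and replaces $t$ by $t-T+T_0$ in them and in $(p,q)$. This preserves
their regularity.

\subsection{Bellman systems}

We can now state our main result.

\begin{theorem}\label{smooth}
Let $\Lambda\ge2L$, $U=[\Lambda^{-1},\Lambda]^2$ and $T>0$. There are functions
$f,g\in C^\infty([0,T]\times\T^2\times U)$, concave and quadratic in $\alpha$, for which
the system (\ref{main}) has two different solutions in $C^\infty([0,T]\times\T^2;\R^2)$
with initial value $0$.
\end{theorem}

\begin{proof}
Put $\bar a=(a_1,a_2)$ and $h=(\partial_{11}p,\partial_{22}p)$, and define
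$$f(t,x,\alpha)=-\sqrt\omega\,|\alpha-\bar a|^2-\frac{|h|^2}{4\sqrt\omega}.$$
This is a polynomial in $\alpha$ with coefficients in $\omega^{1/2}\cM$, so it is smooth
up to $t=0$. Completing the square gives
\begin{equation}\label{square}
\pm\alpha\cdot h+f(t,x,\alpha)=\pm\bar a\cdot h
-\sqrt\omega\,\Big|\alpha-\bar a\mp\frac h{2\sqrt\omega}\Big|^2 .
\end{equation}
Since $h/\sqrt\omega$ has components in $\omega^{1/2}\cM$, we may decrease $T_0$ so that
$|h|/(2\sqrt\omega)\le1/(2L)$. Then both points $\bar a\pm h/(2\sqrt\omega)$ belong to
$U$, and
$$\max_{\alpha\in U}\{\pm\alpha\cdot h+f(t,x,\alpha)\}=\pm\bar a\cdot h .$$
Define $g$ in the same way, with $\bar a=(b,1)$ and
$h=(\partial_{11}q,\partial_{22}q)$. By (\ref{lin}), both $(p,q)$ and $(-p,-q)$ solve
(\ref{main}).
\end{proof}

The example extends to all $d\ge2$ and $N\ge2$, by adding variables and unknowns which
play no role. If we are content with Lipschitz data, the set of diffusion matrices can be
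prescribed almost freely.

\begin{theorem}\label{lip}
Let $\cA\subset\mathbb S^2$ be a compact set of positive definite matrices whose convex
hull contains $\diag(\alpha)$ for all $\alpha\in[L^{-1},L]^2$. Put
$F(H)=\max_{a\in\cA}a:H$. For every $T>0$ there are Lipschitz functions
$M^1,M^2:[0,T]\times\T^2\to\mathbb S^2$ such that the system
\begin{equation}\label{sysF}
\begin{aligned}
\partial_tu&=F(D^2u+M^1)-F(M^1)+v,\\
\partial_tv&=F(D^2v+M^2)-F(M^2)+\partial_1u
\end{aligned}
\end{equation}
has, besides the solution $0$, a nonzero $C^\infty$ solution with initial value $0$.
\end{theorem}

\begin{proof}
The function $|H|_F=F(H)+F(-H)$ is a seminorm on $\mathbb S^2$. If $H_0$ belongs to its
kernel, then $a:H_0$ does not depend on $a\in\cA$. Hence $F(X+H_0)=F(X)+F(H_0)$ for all
$X$.

Let $H=D^2p$, and write $H=X+H_0$, with $H_0$ in the kernel and $X$ orthogonal to it. Put
$\tau=\partial_tp-q$. By (\ref{lin}) and the assumption on $\cA$ we have
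$-F(-H)\le\tau\le F(H)$. Thus $e:=F(H)-\tau$ belongs to $[0,|X|_F]$. Let
$\vartheta=e/|X|_F\in[0,1]$, with $\vartheta=0$ if $X=0$, and let $M^1=-\vartheta X$.
Then
$$F(H+M^1)-F(M^1)=(1-\vartheta)F(X)+F(H_0)-\vartheta F(-X)=F(H)-e=\tau .$$

The functions $e$ and $X$ are Lipschitz in $(t,x)$. On the orthogonal complement of the
kernel, $|\cdot|_F$ is a norm. For two pairs $(e,X)$, $(e',X')$ as above with
$X,X'\ne0$,
$$\Big|\frac{eX}{|X|_F}-\frac{e'X'}{|X'|_F}\Big|_F
\le|e-e'|+e'\,\frac{2|X-X'|_F}{|X'|_F}\le|e-e'|+2|X-X'|_F .$$
The resulting bound is also true if $X$ or $X'$ vanishes. So $M^1$ is Lipschitz. We
define $M^2$ in the same way from $H=D^2q$ and $\tau=\partial_tq-\partial_1p$. Then
$(p,q)$ solves (\ref{sysF}).
\end{proof}

\begin{remark}
The system (\ref{sysF}) is of the form (\ref{sys}), with $U=\cA$ and the running payoffs
$a:M^i-F(M^i)$. The theorem applies to Pucci's maximal operator with constants $L^{-1}$
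and $L$, and to the set
$$\cA=\big\{L^{-1}I,\ \diag(2L,L^{-1}),\ \diag(L^{-1},2L)\big\}.$$
Together with Proposition \ref{unique}, this shows that two equations, two space
variables and three control values are exactly the smallest numbers for which uniqueness
can fail.
\end{remark}

\subsection{Backward equations driven by a $G$-Brownian motion}

Let $G=F$, with $F$ as in Theorem \ref{lip}. Let $B$ be a two-dimensional $G$-Brownian
motion, and put $X_t=(0,\frac12)+B_t$. As in \cite{HJPS,L}, a solution of a $G$-BSDE is a
triple $(Y,Z,K)$ in which every component of $K$ is a non-increasing $G$-martingale with
$K_0=0$. All processes $Y,Z,K$ below are bounded, and belong to the spaces used in those
papers.

\begin{corollary}\label{gbsde}
For every $T>0$ there are deterministic, bounded and Lipschitz functions $f^i(t,x)$ and
$g^i(t,x)$, $i=1,2$, with values in $\R$ and $\mathbb S^2$ respectively, such that
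\begin{align*}
Y^1_t&=\int_t^T\big(Y^2_s+f^1(s,X_s)\big)ds+\int_t^Tg^1(s,X_s):d\langle B\rangle_s
 -\int_t^TZ^1_s\,dB_s-(K^1_T-K^1_t),\\
Y^2_t&=\int_t^T\big(Z^1_s\cdot e_1+f^2(s,X_s)\big)ds
 +\int_t^Tg^2(s,X_s):d\langle B\rangle_s-\int_t^TZ^2_s\,dB_s-(K^2_T-K^2_t)
\end{align*}
has two solutions with different values of $Y_0$. Here $e_1=(1,0)$. For both solutions,
$Y_t$ and $Z_t$ are $C^\infty$ functions of $(t,X_t)$.
\end{corollary}

\begin{proof}
Put $g^i(t,x)=\frac12M^i(T-t,x)$ and $f^i=-G(2g^i)$. Let $(u^1,u^2)$ be one of the two
solutions $0$ and $(p,q)$ of (\ref{sysF}). Define
$$Y^i_t=u^i(T-t,X_t),\qquad Z^i_t=Du^i(T-t,X_t),\qquad
\eta^i_t=(D^2u^i+M^i)(T-t,X_t).$$
By It\^o's formula and (\ref{sysF}), the two equations hold with
$$K^i_t=\frac12\int_0^t\eta^i_s:d\langle B\rangle_s-\int_0^tG(\eta^i_s)ds .$$
By (F3), $K^i$ is a non-increasing $G$-martingale. The two values of $Y^1_0$ are $0$ and
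$\pi^{-2}e^{-1/T}$.
\end{proof}

Thus the diagonal dependence on $Z$ assumed in \cite{L} cannot be removed, even for
Markovian equations whose generators are affine in $(Y,Z)$.

\subsection{A game with uncertain volatility}

We finally consider a game of three players on $\T^3$, in weak formulation. Player $i$
chooses a bounded Borel feedback $\beta^i:[0,T]\times\T^3\to\R^3$. Let
$U=[\Lambda^{-1},\Lambda]^3$. A \emph{scenario} for $\beta=(\beta^1,\beta^2,\beta^3)$ and
$x\in\T^3$ is a filtered probability space with a Brownian motion $W$, a progressively
measurable $U$-valued process $\alpha$, and an adapted process $X$ such that
$$dX_t=\sum_{i=1}^3\beta^i(t,X_t)dt+\big(2\diag(\alpha_t)\big)^{1/2}dW_t,\qquad X_0=x .$$
Player $i$ wants to maximize his worst payoff over all scenarios,
$$\mathcal J^i(x;\beta)=\inf E\int_0^T\Big(-\frac12|\beta^i|^2
+\sum_{j\ne i}c^{ij}\cdot\beta^j+g^i(\cdot,\cdot,\alpha_t)\Big)(t,X_t)\,dt .$$
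The vector fields $c^{ij}$ describe the effect of the effort of player $j$ on player
$i$. We call $\beta$ a Nash equilibrium if, for every $x$, no player can increase
$\mathcal J^i(x;\cdot)$ by changing only his own feedback.

\begin{theorem}\label{game}
Let $\Lambda\ge2L$ and $T>0$. There are $C^\infty$ vector fields $c^{ij}(x)$ and
$C^\infty$ functions $g^i(t,x,\alpha)$, convex in $\alpha$, for which the game has two
Nash equilibria of class $C^\infty$ with different payoffs.
\end{theorem}

\begin{proof}
\noindent\underline{Step 1}. We turn (\ref{lin}) into a system coupled only through
gradients. Let $e_1,e_2,e_3$ be the canonical basis of $\R^3$. Put
$\mathsf c=\cos(\pi x_3)$, $\mathsf s=\sin(\pi x_3)$, and
$$w^1=p,\quad w^2=q\mathsf c,\quad w^3=q\mathsf s,\qquad
\bar a^1=(a_1,a_2,1),\quad \bar a^2=\bar a^3=(b,1,1),$$
$$c^{12}=-\pi^{-1}\mathsf se_3,\quad c^{13}=\pi^{-1}\mathsf ce_3,\quad
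c^{21}=\mathsf ce_1,\quad c^{23}=\pi e_3,\quad c^{31}=\mathsf se_1,\quad c^{32}=-\pi e_3.$$
Write $h(w)=(\partial_{11}w,\partial_{22}w,\partial_{33}w)$. Since
$\partial_3w^2=-\pi q\mathsf s$ and $\partial_3w^3=\pi q\mathsf c$, the system
(\ref{lin}) gives
\begin{equation}\label{three}
\partial_tw^i=\bar a^i\cdot h(w^i)+\sum_{j\ne i}c^{ij}\cdot Dw^j,\qquad i=1,2,3 .
\end{equation}
Define, with the right-hand side evaluated at $(t,x)$,
$$g^i(T-t,x,\alpha)=\sqrt\omega\,|\alpha-\bar a^i|^2+\frac{|h(w^i)|^2}{4\sqrt\omega}
-\frac12|Dw^i|^2-\sum_{j\ne i}Dw^i\cdot Dw^j .$$
As in Theorem \ref{smooth}, $g^i$ is smooth, and we may decrease $T_0$ so that the points
$\bar a^i\pm h(w^i)/(2\sqrt\omega)$ belong to $U$. Fix a sign and let
$V^i(t,x)=\pm w^i(T-t,x)$, with the same sign for all $i$. Completing the square as in
(\ref{square}) and using (\ref{three}), we find $V^i(T,\cdot)=0$ and
\begin{equation}\label{nash}
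\partial_tV^i+\min_{\alpha\in U}\{\alpha\cdot h(V^i)+g^i\}+\frac12|DV^i|^2
+\sum_{j\ne i}(DV^i+c^{ij})\cdot DV^j=0 .
\end{equation}
For $t<T$ the minimum is attained at a smooth function $\alpha^{*,i}(t,x)$.

\smallskip
\noindent\underline{Step 2}. Suppose that $\beta^j=DV^j$ for $j\ne i$, and let $\beta^i$
be arbitrary. By It\^o's formula and (\ref{nash}), the expected payoff of player $i$ in a
scenario equals
$$V^i(0,x)+E\int_0^T\Big(\sqrt{\omega(T-t)}\,|\alpha_t-\alpha^{*,i}(t,X_t)|^2
-\frac12|\beta^i-DV^i|^2(t,X_t)\Big)dt .$$
By (F2) there is a scenario with $\alpha_t=\alpha^{*,i}(t,X_t)$ for $t<T$. Hence
$\mathcal J^i(x;\beta)\le V^i(0,x)$, with equality if $\beta^i=DV^i$. So
$(DV^1,DV^2,DV^3)$ is a Nash equilibrium for each of the two signs. For $x_2=\frac12$,
the payoffs of the first player are $\pm\pi^{-2}e^{-1/T}$.
\end{proof}

\begin{remark}
If the volatility is known, that is, if $U$ is a single point, Proposition \ref{unique}
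shows that (\ref{nash}) has at most one classical solution with a given terminal value.
The multiplicity of classical solutions is therefore caused by the uncertainty.
\end{remark}

\begin{remark}
Two questions are not answered here. We have not determined the smallest ellipticity ratio
for which uniqueness fails. Moreover, our running payoffs depend on the control, which
corresponds to the integral with respect to $\langle B\rangle$ in Corollary \ref{gbsde}.
We make no claim about the subclass in which this dependence is absent.
\end{remark}

\section{Appendix}

\subsection{Appendix 1}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $w$ be the difference of two classical solutions with the same initial value.

1) Let $\lambda$ be large, and suppose that $e^{-\lambda t}|w^i(t,x)|$ has a positive
maximum over $(i,t,x)$. Exchanging the solutions if necessary, we may assume $w^i>0$ at
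the maximum point. At this point $t>0$, $Dw^i=0$, $D^2w^i\le0$ and
$\partial_tw^i\ge\lambda w^i$. The equation gives
$\partial_tw^i\le C|w|\le C\sqrt N\,w^i$, which is a contradiction for large $\lambda$.

2) Let $\bar a^i$ be the center of the segment or of the ball, and put
$L^i=\bar a^i:D^2$ and $\varepsilon^i=\partial_tw^i-L^iw^i$. Subtracting the equations,
we get
$$|\varepsilon^i|\le\sup_{a\in\cA^i}|(a-\bar a^i):D^2w^i|+C(|w|+|Dw|).$$
Let $\|\cdot\|$ be the norm of $L^2(\T^d)$. For a segment with endpoints $\bar a^i\pm m$,
the supremum is at most $|m:D^2w^i|$. Both endpoints are positive definite, so
$|m\xi\cdot\xi|\le\kappa\,\bar a^i\xi\cdot\xi$ for some $\kappa<1$. By Parseval's
identity, $\|m:D^2w^i\|\le\kappa\|L^iw^i\|$. For a ball, the supremum is at most
$\kappa c|D^2w^i|$, and $c\|D^2w^i\|=c\|\Delta w^i\|=\|L^iw^i\|$. In both cases
$$\|\varepsilon^i\|\le\kappa\|L^iw^i\|+C\|w\|_{H^1},\qquad\kappa<1 .$$
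The energy $\mathcal E=\sum_i\int(|w^i|^2+\bar a^iDw^i\cdot Dw^i)dx$ is equivalent to
$\|w\|^2_{H^1}$, and
\begin{align*}
\frac12\mathcal E'&=\sum_i\int(L^iw^i+\varepsilon^i)(w^i-L^iw^i)\,dx\\
&\le\sum_i\Big(-(1-\kappa)\|L^iw^i\|^2+C\|w\|_{H^1}\|L^iw^i\|+C\|w\|_{H^1}^2\Big)
\le C\mathcal E .
\end{align*}
As $\mathcal E(0)=0$, Gronwall's inequality gives $w=0$.
\end{proof}

\subsection{Appendix 2}

\begin{proof}[Proof of Lemma \ref{select}]
Let $j^0=(\tau^0,h^0)\in\cO$. The numbers $-\tau^0,h_1^0,h_2^0$ include a positive and a
negative one. Hence $h^0\ne0$, and some linear combination of them with positive
coefficients vanishes. So $\tau^0=a^0\cdot h^0$ for some $a^0\in(0,\infty)^2$. Near
$j^0$, the smooth map
$$(\tau,h)\mapsto a^0+(\tau-a^0\cdot h)h/|h|^2$$
has positive components and satisfies the required identity. Both properties are
preserved by convex combinations. We glue these maps by a partition of unity on the
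intersection of $\cO$ with the unit sphere, and extend the result by homogeneity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profiles}]
The cone $\cO$ is invariant under the multiplication of each coordinate by a positive
number, and under the map $(\tau,h_1,h_2)\mapsto(-\tau,-h_2,-h_1)$. A \emph{parabolic
cube} of side $\delta$ is a translate of $(0,\delta^2)\times(0,\delta)^2$. For a box $Q$
with edges parallel to the axes, $T_Q$ denotes the affine map of $Q$ onto the unit cube
which is increasing in each coordinate separately.

Fix $\zeta\in C_c^\infty(0,1)$ such that $0\le\zeta\le1$, $\zeta=1$ on
$[\frac13,\frac23]$, and $\{\zeta>0\}$ is an interval. Fix $c\in(0,\frac14]$ with
$c\|\zeta''\|_\infty\le\frac12$.

\smallskip
\noindent\underline{Step 1}. \emph{There is $\psi_0\in C_c^\infty(\cU)$ such that
$j_0+J\psi_0$ takes its values in $\cO$ and equals $j_*$ on some parabolic cube
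$Q_0\subset\cU$.}

Take $\xi_1,\xi_2\in C_c^\infty(0,1)$ with $\xi_1''=\xi_2'=1$ on $[\frac13,\frac23]$.
Add to $j_0$ the jet of $\varepsilon^2\zeta(s)\xi_1(y_1/\varepsilon)\zeta(y_2)$. The
first and third components become $-1+O(\varepsilon^2)$. For small $\varepsilon$ the
resulting jet thus lies in $\cO$. It equals $(-1,1,-1)$ on
$[\frac13,\frac23]\times P$, where
$P=[\frac\varepsilon3,\frac{2\varepsilon}3]\times[\frac13,\frac23]$.

Next, take a smooth function $\xi_3(y)$ supported in the interior of $P$ and equal to $1$
on a square. Add the jet of
$\varepsilon'\xi_2((s-\frac13)/\varepsilon')\xi_3(y)$, where $\varepsilon'<\frac13$. On
the support of this function, the second and third components become
$1+O(\varepsilon')$ and $-1+O(\varepsilon')$. For small $\varepsilon'$ the jet stays in
$\cO$, and it equals $j_*$ on a box. We let $\psi_0$ be the sum of the two functions.

\smallskip
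\noindent\underline{Step 2}. \emph{Amplification in one direction.} Let $R\ge6$ be a
multiple of $3$, and put $\sigma=1+cR^2$. Consider the $R/3$ disjoint intervals
$$I_l=\Big[\frac lR,\frac{l+1/2}R\Big]\subset\Big[\frac13,\frac23\Big],\qquad
\frac R3\le l<\frac{2R}3,$$
and their union $\mathcal I$. We construct $\psi_1\in C_c^\infty(\cU)$ such that
\begin{equation}\label{half}
j_*+J\psi_1\in\cO\ \text{ everywhere},\qquad
j_*+J\psi_1=(0,1,-\sigma)\ \text{ on }[0.3,0.6]\times[\tfrac13,\tfrac23]\times\mathcal I .
\end{equation}

Let $w$ be smooth and $1$-periodic, with $\frac14\le w\le\frac12$ and $w''=-1$ on
$[0,\frac12]$. Let $\tilde w$ be smooth, with $0\le\tilde w\le\frac14$ and with zero set
exactly $\mathcal I$. For $y\in\R$ put
$$\zeta_1(y)=\zeta(y)w(Ry),\qquad\zeta_2=\zeta\tilde w,\qquad
\zeta_3=\zeta-\zeta_1-\zeta_2\ge\zeta/4 .$$
For $s_0<s_1$ let $\lambda_{s_0,s_1}$ be a smooth function which equals $0$ for
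$s\le s_0$, equals $1$ for $s\ge s_1$, and has a positive derivative on $(s_0,s_1)$.
Define
$$\eta(s,y)=\big(1-\lambda_{0.8,0.9}(s)\big)\big(\lambda_{0.1,0.3}(s)\zeta_1(y)
+\lambda_{0.2,0.7}(s)\zeta_2(y)+\lambda_{0.6,0.7}(s)\zeta_3(y)\big).$$
Then $\eta\in C_c^\infty((0,1)^2)$ and $0\le\eta\le1$. On $[0.3,0.6]\times\mathcal I$ we
have $\eta=w(Ry)$, so that $\partial_s\eta=0$ and $\partial_{yy}\eta=-R^2$ there. We claim
that at every point
\begin{equation}\label{alt}
\partial_s\eta>0\qquad\text{or}\qquad c\,\partial_{yy}\eta\le\tfrac12 .
\end{equation}
The second alternative holds in the following cases: if $s\le0.1$ or $\zeta(y)=0$, because
then $\partial_{yy}\eta=0$; if $s\ge0.7$, because then
$\eta=(1-\lambda_{0.8,0.9})\zeta$; and on $[0.3,0.6]\times\mathcal I$. At the remaining
points $\zeta(y)>0$, and $\partial_s\eta$ is a sum of three nonnegative terms. The first
term is positive if $0.1<s<0.3$. The second is positive if $0.3\le s\le0.6$ and
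$y\notin\mathcal I$. The third is positive if $0.6<s<0.7$. This proves (\ref{alt}).

Put $\psi_1=c\,\zeta(y_1)\eta(s,y_2)$. Then
$$j_*+J\psi_1=\big(c\zeta(y_1)\partial_s\eta,\ \ 1+c\zeta''(y_1)\eta,\ \
-1+c\zeta(y_1)\partial_{yy}\eta\big).$$
The second component is at least $\frac12$. If $\zeta(y_1)=0$, the third one is $-1$.
Otherwise, by (\ref{alt}), the first one is positive or the third one is at most
$-\frac12$. So the jet lies in $\cO$. The second assertion in (\ref{half}) follows from
the values of $\partial_s\eta$ and $\partial_{yy}\eta$ computed above.

\smallskip
\noindent\underline{Step 3}. \emph{Amplification in both directions.} Let
$\psi_2(s,y_1,y_2)=-\psi_1(s,y_2,y_1)$. By the symmetry of $\cO$, the jet
$j_*+J\psi_2$ takes its values in $\cO$. It equals $(0,\sigma,-1)$ on
$[0.3,0.6]\times\mathcal I\times[\frac13,\frac23]$.

Put $\ell_1=\sqrt\sigma/(2R)$, which belongs to $[\sqrt c/2,\frac13]$. Consider the
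disjoint boxes $B_l=[0.3,0.6]\times[\frac13,\frac13+\ell_1]\times I_l$, and define
$$\psi=\psi_1+\ell_1^2\sum_l\psi_2\circ T_{B_l}\in C_c^\infty(\cU),$$
where each summand is extended by zero outside $B_l$. The length of $I_l$ is
$\ell_1/\sqrt\sigma$. Hence, by (\ref{half}), on $B_l$
$$j_*+J\psi=\diag\big(\ell_1^2/0.3,\ 1,\ \sigma\big)\,(j_*+J\psi_2)\circ T_{B_l}.$$
It follows that $j_*+J\psi$ takes its values in $\cO$ everywhere. Moreover, it equals
$\sigma j_*$ on $(R/3)^2$ disjoint boxes with edges $0.09$, $\ell_1/(2R)$ and $1/(6R)$.

Let $\ell=\sqrt c/(4R)$. The two spatial edges are at least $\ell$, so each of these
boxes contains at least $0.04/\ell^2$ disjoint parabolic cubes of side $\ell$. We obtain a
finite family $\mathcal F$ of disjoint parabolic cubes of side $\ell$ on which
$j_*+J\psi=\sigma j_*$. Their total volume $\nu$ satisfies $c/3600\le\nu\le1$.

The lower bound for $\nu$ does not depend on $R$, while $\sigma\ell\ge c^{3/2}R/4$. We
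now fix $R$ so large that $\rho:=\nu\sigma\ell\ge\max(2,\nu^{-2})$. Then
\begin{equation}\label{gain}
2\le\rho\le\sigma\ell=\rho/\nu\le\rho^{3/2}.
\end{equation}

\noindent\underline{Step 4}. \emph{Iteration.} For a parabolic cube $Q$ of side $\delta$
and $\varphi\in C_c^\infty(\cU)$, let $\varphi^Q=\delta^2\varphi\circ T_Q$, extended by
zero. On $Q$ we have $J\varphi^Q=(J\varphi)\circ T_Q$. Put
$$\mathcal G_0=\{Q_0\},\qquad
\mathcal G_{k+1}=\{T_Q^{-1}(Q'):\ Q\in\mathcal G_k,\ Q'\in\mathcal F\}.$$
If $\delta_0$ is the side of $Q_0$, then $\mathcal G_k$ consists of disjoint parabolic
cubes of side $\delta_k=\delta_0\ell^k$ and of total volume $\delta_0^4\nu^k$. With
$\Pi_{-1}=\psi_0$, define
$$\Pi_k=\Pi_{k-1}+\sigma^k\sum_{Q\in\mathcal G_k}\psi^Q,\qquad
\phi_k=\sum_{Q\in\mathcal G_k}(\partial_{111}\psi)^Q .$$
By induction, on every $Q\in\mathcal G_k$,
\begin{equation}\label{induct}
j_0+J\Pi_{k-1}=\sigma^kj_*,\qquad j_0+J\Pi_k=\sigma^k(j_*+J\psi)\circ T_Q,
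\end{equation}
while $J\Pi_k=J\Pi_{k-1}$ outside these cubes. Let $\cK$ be the union of the ranges of
$j_0+J\psi_0$ and $j_*+J\psi$ on the closed unit cube. It is a compact subset of $\cO$
which contains $j_0$, and i) follows.

By (\ref{gain}),
$$\|\partial_1\Pi_k\|_\infty\le C+C\sum_{i=0}^k\sigma^i\delta_i\le C(\sigma\ell)^k
\le C\rho^{3k/2}.$$
Also $\|J\phi_k\|_\infty=\|J\partial_{111}\psi\|_\infty$. This is ii). Assertion iv)
holds because, for each $m$, the $C^m$ norms of $\sigma^i\psi^Q$ and
$(\partial_{111}\psi)^Q$, $Q\in\mathcal G_i$, grow at most geometrically in $i$, and the
cubes of one generation are disjoint.

It remains to prove iii). By (\ref{induct}), $\partial_{11}\Pi_{k-1}$ is constant on each
$Q\in\mathcal G_k$. Hence
$\partial_{111}\Pi_k=\sigma^k\delta_k^{-1}(\partial_{111}\psi)\circ T_Q$ on $Q$. Two
integrations by parts give
$$\int_\cU\partial_{11}\phi_k\,\partial_1\Pi_k=\int_\cU\phi_k\,\partial_{111}\Pi_k
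=\sigma^k\delta_k\,\delta_0^4\nu^k\,\|\partial_{111}\psi\|_{L^2(\cU)}^2=\gamma\rho^k,$$
with $\gamma=\delta_0^5\|\partial_{111}\psi\|^2_{L^2(\cU)}$. This number is positive,
since $\psi$ has compact support and is not identically zero.
\end{proof}

\subsection{Appendix 3}

\begin{proof}[Proof of Lemma \ref{corr}]
Write $b=b_{k,\theta}$ and $m=1+\theta\partial_{11}\phi_k$. By Lemma \ref{profiles} ii),
for small $\theta$ we have $|m-1|+|b-1|\le C\theta$, with $C$ independent of $k$. We
choose $\theta_0$ so small that $m$ and $b$ take their values in $[\frac12,2]$, and that
the operator $g\mapsto(b-1)\partial_{11}\mathcal Rg$ has norm at most $\frac12$ in $L^5$.
The latter is possible by (F1). Then the equation
$$g=\partial_1\Pi_k+(b-1)\partial_{11}\mathcal Rg$$
has a solution with $\|g\|_{L^5}\le2\|\partial_1\Pi_k\|_\infty\le C\rho^{3k/2}$. The
function $\chi=\mathcal Rg$ satisfies the bounds in (\ref{cell}), by (F1), and
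\begin{equation}\label{cellg}
\partial_s\chi-b\,\partial_{11}\chi-\partial_{22}\chi=\partial_1\Pi_k-\bar g .
\end{equation}
It is smooth, because the coefficient and the right-hand side of this equation are
smooth.

To identify the constant $\bar g$, we observe that (\ref{bdef}) gives
$bm=1-\theta(\partial_s\phi_k+\partial_{22}\phi_k)$. Therefore
$$\partial_sm+\partial_{11}(bm)+\partial_{22}m=0,\qquad\int_\cU m=1,$$
that is, $m$ is an invariant density. We multiply (\ref{cellg}) by $m$ and integrate over
the torus. The left-hand side gives $0$. As $\partial_1\Pi_k$ has mean zero, Lemma
\ref{profiles} iii) yields
$$\bar g=\int_\cU m\,\partial_1\Pi_k
=\theta\int_\cU\partial_{11}\phi_k\,\partial_1\Pi_k=\theta\gamma\rho^k .\qedhere$$
\end{proof}

\end{document}
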